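\documentclass[reqno,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hk}{\mathsf{H}_k}
\newcommand{\toH}{\xrightarrow{H}}
\newcommand{\supp}[1]{\mathrm{supp}(#1)}
\newcommand{\pesc}[1]{p_{\mathrm{esc}}(#1)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\title[Asymptotic entropy on wreath products with an arbitrary base]{Continuity of asymptotic entropy on wreath products with an arbitrary base group}
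\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a non-trivial countable group and $B$ an infinite countable group. We prove that asymptotic entropy is continuous at every non-degenerate probability measure of finite entropy on $A\wr B$ if and only if $B$ has a finitely generated subgroup of at least cubic growth. Nothing is assumed about asymptotic entropy on $B$, which may be positive and even discontinuous. The lower semicontinuity requires only pointwise convergence of the step distributions. We obtain the same dichotomy for the groups $F_d/[N,N]$, and deduce that the free metabelian group of rank two is the only free solvable group on which continuity fails. Finally, we construct a permutational wreath product on which asymptotic entropy is discontinuous at a non-degenerate measure, along a sequence of measures that all have the same finite support as their limit.
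\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on a countable group $G$, with Shannon entropy $H(\mu)\coloneqq-\sum_{g}\mu(g)\log\mu(g)$. We call $\mu$ \emph{non-degenerate} if its support generates $G$ as a semigroup. This paper is about the dependence on $\mu$ of the following invariant, due to Avez \cite{Avez}.

\begin{defn}
The \emph{asymptotic entropy} of $\mu$ is
\[h(\mu)\coloneqq\lim_{n\to\infty}\frac{H(\mu^{*n})}{n}=\inf_{n\ge1}\frac{H(\mu^{*n})}{n}.\]
We write $\mu_k\toH\mu$ if $\mu_k\to\mu$ pointwise and $H(\mu_k)\to H(\mu)<\infty$. We say that $h$ is \emph{continuous at $\mu$} if $\mu_k\toH\mu$ implies $h(\mu_k)\to h(\mu)$.
\end{defn}

For a measure of finite entropy, $h(\mu)$ vanishes exactly when the Poisson boundary is trivial \cite{Der,KV}. Erschler \cite[Section 6]{Ers04} asked whether $h$ is continuous. It is always upper semicontinuous \cite[Proposition 4]{AAV}, so the issue is whether entropy can appear in the limit. It can, as shown by examples of Kaimanovich \cite{Kai} on locally finite groups and of Erschler \cite{Ers11} on wreath products over groups of small growth. On the other hand, continuity theorems are known for hyperbolic groups \cite{EK,GMM}, for acylindrically hyperbolic groups \cite{Choi} and, under moment conditions, for several classes of linear and $\mathrm{CAT}(0)$ groups \cite[Corollary 1.6]{Sil25}.

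\subsection{Continuity of entropy on wreath products}

A countable group has \emph{at least cubic growth} if it has a finite symmetric subset $S$ with $\liminf_n|S^n|/n^3>0$. Silva \cite[Theorem 1.2]{Sil25} proved that $h$ is continuous at non-degenerate measures of finite entropy on $A\wr B$ when $B$ has at least cubic growth and is hyper-FC-central. For finitely generated $B$, the second condition means virtually nilpotent. He later treated iterated wreath products in which the walk on the bottom group is transient and has zero entropy \cite[Theorem 3.1]{Sil26}. These arguments use the lamps to recover past lamp configurations, but not to recover the trajectory in the base. At best, therefore, they can transfer continuity from $B$ to $A\wr B$.

Our main result shows that the growth of $B$ is all that matters.

\begin{thm}\label{thm:main}
Let $A$ be a non-trivial countable group and let $B$ be an infinite countable group.
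\begin{enumerate}
\item Suppose that $B$ has at least cubic growth. Let $\mu$ be a non-degenerate probability measure on $A\wr B$ with $H(\mu)<\infty$, and let $\{\mu_k\}_{k\ge1}$ be any probability measures on $A\wr B$ that converge pointwise to $\mu$. Then
\[\liminf_{k\to\infty}h(\mu_k)\ge h(\mu).\]
If moreover $H(\mu_k)\to H(\mu)$, then $h(\mu_k)\to h(\mu)$.
\item Suppose that $B$ does not have at least cubic growth. Then there are symmetric non-degenerate probability measures $\mu_k\toH\mu$ on $A\wr B$ such that $\limsup_k h(\mu_k)<h(\mu)$.
\end{enumerate}
\end{thm}

Part (1) applies to every base that is non-amenable or of intermediate growth, and to bases on which continuity fails. For instance, $h$ is discontinuous on $B=\Z/2\Z\wr\Z$ by part (2), and yet it is continuous at all non-degenerate measures of finite entropy on $\Z/2\Z\wr B$. This example also shows that $A$ must be non-trivial. Non-degeneracy cannot be dropped either, as one sees by applying part (2) to $A\wr\Z\le A\wr\Z^3$. If $B$ is finite, the answer depends on $A$, already for trivial $B$. Part (2) extends the examples of \cite{Ers11,Sil26} to all lamp groups and all remaining infinite bases.

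We derive part (1) from Theorem \ref{thm:criterion}, a criterion that also applies to subgroups of wreath products. Through the Magnus embedding it gives the following, where $F_d$ is the free group of rank $d$ and $S_{d,m}=F_d/F_d^{(m)}$ is the free solvable group of derived length $m$.

\begin{cor}\label{cor:magnus}
Let $d\ge2$ and let $N$ be a non-trivial normal subgroup of infinite index in $F_d$. Then $h$ is continuous at every non-degenerate probability measure of finite entropy on $F_d/[N,N]$ if and only if $F_d/N$ has at least cubic growth. In particular, for $d,m\ge2$, this holds on $S_{d,m}$ if and only if $(d,m)\ne(2,2)$.
\end{cor}

The groups $S_{d,m}$ with $d\ge3$ are covered by \cite[Theorem 1.3]{Sil26}. In rank two, that paper proves continuity among measures supported on a fixed finite set, and suggests that the unrestricted statement should fail. Corollary \ref{cor:magnus} shows that it holds as soon as $m\ge3$.

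\subsection{Measures with a fixed finite support}

Erschler \cite[Lemma 4]{Ers11} found a discontinuity among measures supported on a fixed finite subset of $\Z/2\Z\wr D_\infty$, but the limit measure in her example is degenerate. To our knowledge, no such example with a non-degenerate limit was known. The proof of Theorem \ref{thm:main}(2) also works for permutational wreath products, and there it produces one.

\begin{thm}\label{thm:finite}
There are a group $G$, a finite symmetric generating set $S\subseteq G$, and probability measures $\mu$ and $\{\mu_k\}_{k\ge1}$, all with support equal to $S$, such that $\mu_k\to\mu$ pointwise and $\limsup_k h(\mu_k)<h(\mu)$.
\end{thm}

These measures are not symmetric, and our construction depends on this. We have not been able to decide the symmetric case, for which continuity is asserted in \cite[p.~682]{Ver}; see the discussion of this assertion in \cite[Section 1]{Sil25}.

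\begin{question}
Is $h$ continuous on the set of symmetric probability measures whose support equals a given finite symmetric generating set of a group?
\end{question}

\subsection{Sketch of the proof of Theorem \ref{thm:main}(1)}

Write $w_n=(\varphi_n,X_n)$ for the random walk on $A\wr B$. As in \cite{FS,Sil25}, the goal is to reconstruct from $w_n$ the positions of the walk at the multiples of a large fixed time. We are allowed $\varepsilon n$ of extra entropy, uniformly in $k$.

The new point is the reconstruction of the trajectory in $B$. Lamps have been used to obtain information about the base in the identification of Poisson boundaries, under a bounded lamp range \cite[Theorem 1.1]{LP21} or a finite first moment \cite[Theorem 1.6]{FS}. Under those hypotheses, the lit lamps indicate where the walk has been. With finite entropy alone, the expected number of lit lamps can be infinite, and they need not stabilize. We proceed as follows.

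\begin{enumerate}
\item Instead of the lit lamps, we consider the sites near which $\varphi_n$ cannot be predicted from its values elsewhere. By a form of Han's inequality, there are $O(n)$ such sites on average.
\item The walk makes a random local change of lamps at a positive proportion of times. We show that most of these changes take place at unpredictable sites. Hence $w_n$ determines a set $\Sigma\subseteq B$ of expected size $O(n)$ that contains most of the trajectory.
\item Suppose that the walk on $B$ has positive entropy. Given $X_i$, the point $X_{i+t}$ typically lies in $X_iQ$, for a set $Q$ of size $e^{O(t)}$. Positive entropy forces the walk to leave $QQ^{-1}$ forever within $t^2$ steps. So, on average, only $O(t^2)$ points of $\Sigma$ are candidates for $X_{i+t}$, and choosing one costs $O(\log t)$. If the walk on $B$ has zero entropy, the cost is $o(t)$ anyway.
\item Once the coarse trajectory in $B$ is known, transience lets us recover the lamps. This is the idea of \cite[Sections 5--7]{Sil25}, and we give a short version adapted to our setting.
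\end{enumerate}

Throughout, we condition on the rare increments in which $\mu_k$ differs from $\mu$. This is why the lower bound needs no assumption on $H(\mu_k)$.

\subsection{Organization}

Sections \ref{sec:prelim} and \ref{sec:conv} contain notation and lemmas on convergent sequences of measures. We construct the set $\Sigma$ in Section \ref{sec:locate}, and use it in Section \ref{sec:base} to recover the trajectory in the base. Section \ref{sec:proof} deals with the lamps and proves Theorem \ref{thm:main}(1) and Corollary \ref{cor:magnus}. Theorems \ref{thm:main}(2) and \ref{thm:finite} are proved in Section \ref{sec:disc}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Random walks and entropy}

The $\mu$-random walk is $w_n=g_1\cdots g_n$, where the increments $g_i$ are independent with law $\mu$. We write $\P_\mu$ for its law and $H_\mu$ for entropies computed under $\P_\mu$. We use the chain rule and the monotonicity of conditional entropy without comment. Put $\kappa(x)=-x\log x$ and $\beta(x)=\kappa(x)+\kappa(1-x)$.

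\begin{thm}[{\cite{Der}, \cite[Theorem 2.1]{KV}}]\label{thm:shannon}
If $H(\mu)<\infty$, then $-\frac1n\log\mu^{*n}(w_n)\to h(\mu)$ almost surely and in $L^1$.
\end{thm}

For a discrete random variable $Z$ and a finite set $S$, let $Z^S$ be equal to $Z$ if $Z\notin S$, and to an extra symbol $\star$ otherwise. Thus
\begin{equation}\label{eq:ZS}
H(Z^S)=\kappa(\P(Z\in S))+\sum_{z\notin S}\kappa(\P(Z=z)).
\end{equation}
If $H(Z)<\infty$, this tends to $0$ as $S$ exhausts the range of $Z$. The next estimate is a form of the obscuring lemma of \cite[Lemma 2.4]{CFFT} and \cite[Lemma 3.7]{FS}.

\begin{lem}\label{lem:obscure}
Let $S$ be finite and non-empty and let $E$ be an event. Define $\widehat Z=Z$ on $E\cup\{Z\notin S\}$, and $\widehat Z=\star$ elsewhere. Then, for any random variable $U$,
\[H(\widehat Z\mid U)\le H(Z^S\mid U)+\beta(\P(E))+\P(E)\log|S|.\]
\end{lem}
\begin{proof}
Given $Z^S$ and $\one_E$, the variable $\widehat Z$ is determined outside $E$, and has at most $|S|$ possible values on $E$.
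\end{proof}

\subsection{Escape probability and growth}

For a probability measure $\eta$ on a countable group $B$, let $\pesc{\eta}$ be the probability that the $\eta$-random walk never returns to $e$. Then $\sum_{n\ge0}\eta^{*n}(e)=1/\pesc{\eta}$, and $\eta$ is called \emph{transient} if this sum is finite.

\begin{thm}[{\cite{Var}, \cite[Theorem 1.4 and Lemma 4.4]{Sil25}}]\label{thm:escape}
Let $\eta$ be a non-degenerate probability measure on a countable group of at least cubic growth. Then $\eta$ is transient, and $\pesc{\eta_k}\to\pesc{\eta}$ for every sequence of probability measures $\eta_k$ that converges pointwise to $\eta$.
\end{thm}

If $B$ does not have at least cubic growth, then each of its finitely generated subgroups is virtually $\Z^d$ with $d\le2$. In that case every symmetric finitely supported probability measure on $B$ is recurrent; see \cite[Theorem 3.24]{Woess}.

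\subsection{Wreath products}

The group $A\wr B=\bigoplus_BA\rtimes B$ consists of the pairs $(f,b)$, where $b\in B$ and $f\colon B\to A$ is finitely supported. The base acts by $(b\cdot f)(x)=f(b^{-1}x)$. We regard $B$ as a subgroup, and we identify $A$ with the lamps at $e\in B$. The projection to $B$ is denoted by $\pi$, and $\bar\mu\coloneqq\pi_*\mu$. If $g_i=(f_i,Y_i)$ and $w_n=(\varphi_n,X_n)$, then $X_n=Y_1\cdots Y_n$ and
\begin{equation}\label{eq:lamp}
\varphi_n(x)=f_1(X_0^{-1}x)\,f_2(X_1^{-1}x)\cdots f_n(X_{n-1}^{-1}x),\qquad x\in B.
\end{equation}

\section{Convergence of probability measures}\label{sec:conv}

On a countable set, pointwise convergence of probability measures to a probability measure implies convergence in total variation. It is therefore preserved by finite products and by images under a fixed map. The same is true of $\toH$; compare \cite[Section 3]{AAV}.

\begin{lem}\label{lem:images}
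The convergence $\toH$ of probability measures on countable sets is preserved by finite products and by images under a fixed map. In particular, if $\mu_k\toH\mu$ on a group, then $\limsup_kh(\mu_k)\le h(\mu)$.
\end{lem}
\begin{proof}
The case of products is clear. For a map $\phi$, write
\[H(\mu_k)=H(\phi_*\mu_k)+\sum_g\mu_k(g)\log\frac{\phi_*\mu_k(\phi(g))}{\mu_k(g)}.\]
Both summands are series of non-negative terms. By Fatou's lemma, the lower limit of each is at least the corresponding quantity for $\mu$. Their sum converges to $H(\mu)<\infty$, so both converge. Finally, for every $n$ we have $h(\mu_k)\le H(\mu_k^{*n})/n\to H(\mu^{*n})/n$.
\end{proof}

\subsection{Conditioning on irregular increments}\label{subsec:irregular}

Suppose now only that $\mu_k\to\mu$ pointwise on a countable group $G$, and that $H(\mu)<\infty$. Put
\[m_k\coloneqq\sum_g\min\{\mu_k(g),\mu(g)\},\qquad \mu_k'\coloneqq\frac{\min\{\mu_k,\mu\}}{m_k}.\]
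Then $m_k\to1$, and we discard the finitely many $k$ with $m_k=0$. Since $\kappa$ is increasing on $[0,1/e]$, dominated convergence gives $\mu'_k\toH\mu$.

Under a law $\P_k$, let $(g_i,d_i)_{i\ge1}$ be independent identically distributed pairs such that $g_i$ has law $\mu_k$, $d_i\in\{g_i,\star\}$, and
\[\P_k(g_i=g,\ d_i=\star)=\min\{\mu_k(g),\mu(g)\}.\]
Let $\D=(d_i)_{i\ge1}$. Given $\D$, the increments are independent. They have law $\mu_k'$ when $d_i=\star$, and are deterministic otherwise. We denote by
\[\Hk(U\mid V)\coloneqq H_{\P_k}(U\mid V,\D),\qquad \Hk(U)\coloneqq H_{\P_k}(U\mid\D)\]
the entropies conditioned on $\D$. For functions of the first $n$ pairs, this amounts to conditioning on the discrete variable $(d_1,\dots,d_n)$. Note that
\begin{equation}\label{eq:Hk}
\Hk(w_n)\le nH(\mu'_k)\qquad\text{and}\qquad \Hk(w_n)\le H(\mu_k^{*n}).
\end{equation}

\begin{lem}\label{lem:conditional}
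For every $t\ge1$ and every map $\phi$ defined on $G^t$,
\[\lim_{k\to\infty}\Hk(\phi(g_1,\dots,g_t))=H_\mu(\phi(g_1,\dots,g_t)).\]
\end{lem}
\begin{proof}
The event $d_1=\dots=d_t=\star$ has probability $m_k^t\to1$. On it, the conditional entropy equals $H_{\mu'_k}(\phi(g_1,\dots,g_t))$, which has the stated limit by Lemma \ref{lem:images}. For all other values of $(d_1,\dots,d_t)$, the conditional entropy is at most $tH(\mu'_k)$, which is bounded in $k$.
\end{proof}

\subsection{Uniform transience}

\begin{defn}
A sequence $\{\eta_k\}$ of probability measures on $B$ is \emph{uniformly transient} if, for every finite $F\subseteq B$,
\[\lim_{T\to\infty}\limsup_{k\to\infty}\sum_{n\ge T}\eta_k^{*n}(F)=0.\]
\end{defn}

The first part of the next lemma is essentially \cite[Proposition 3.4]{Sil25}.

\begin{lem}\label{lem:UT}
Let $\eta_k\to\eta$ pointwise on $B$, and denote the random walks by $\{X_n\}$.
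\begin{enumerate}
\item If $\eta$ is non-degenerate and transient and $\pesc{\eta_k}\to\pesc{\eta}$, then $\{\eta_k\}$ is uniformly transient.
\item If $\{\eta_k\}$ is uniformly transient, then $\limsup_k\sum_{n\ge0}\eta_k^{*n}(e)<\infty$. Moreover, for all finite $F\subseteq B$ and $M\ge1$,
\[\limsup_{k\to\infty}\P_{\eta_k}(\exists n\ge M: X_n\in F)\le\P_\eta(\exists n\ge M:X_n\in F).\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) The series $\sum_n\eta_k^{*n}(e)$ converges to the finite sum $\sum_n\eta^{*n}(e)$, and it also converges term by term. Hence each of its tails converges to the corresponding tail for $\eta$. This proves the assertion for $F=\{e\}$. For $x\in B$, choose $r$ with $\eta^{*r}(x^{-1})>0$ and use $\eta_k^{*n}(x)\eta_k^{*r}(x^{-1})\le\eta_k^{*(n+r)}(e)$.

(2) The first assertion is immediate. For the second, bound the probability on the left by $\P_{\eta_k}(\exists n\in[M,T):X_n\in F)+\sum_{n\ge T}\eta_k^{*n}(F)$. Let $k\to\infty$ and then $T\to\infty$.
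\end{proof}

\section{Locating the trajectory in the base group}\label{sec:locate}

In Sections \ref{sec:locate} and \ref{sec:base} and in Proposition \ref{prop:lamps}, we work with probability measures on $A\wr B$ such that
\begin{equation}\label{eq:standing}\tag{U}
H(\mu)<\infty,\qquad \mu_k\to\mu\text{ pointwise},\qquad \{\bar\mu_k\}\text{ is uniformly transient}.
\end{equation}
We use the notation of Subsection \ref{subsec:irregular}. Whenever a statement is made for all large $k$, the threshold does not depend on the length of the walk. In this section we assume in addition that
\begin{equation}\label{eq:switch}\tag{S}
\supp{\mu}\text{ contains elements }u\ne v\text{ with }\pi(u)=\pi(v).
\end{equation}

\begin{prop}\label{prop:cover}
Assume \eqref{eq:standing} and \eqref{eq:switch}. For every $\varepsilon>0$ there is $C>0$ with the following property. For all large $k$ and all $n\ge1$, there is a random set $\Sigma\subseteq B$, determined by $(w_n,\D)$, such that
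\[\E_k|\Sigma|\le Cn\qquad\text{and}\qquad\sum_{i=0}^n\P_k(X_i\notin\Sigma)\le\varepsilon n+C.\]
\end{prop}

\subsection{Unpredictable sites}

Let $K\subseteq B$ be the finite non-empty set on which the lamp configurations of $u$ and $v$ differ. For $x\in B$, let
\[V_x\coloneqq(\varphi_n|_{B\setminus xK},\,X_n)\]
be what remains of $w_n$ after erasing the lamps in $xK$. The following is a version of Han's inequality \cite{Han}.

\begin{lem}\label{lem:han}
For any law of $w_n$ with finite entropy, $\sum_{x\in B}H(w_n\mid V_x)\le|K|\,H(w_n)$.
\end{lem}
\begin{proof}
Enumerate $B$, write $<$ for the resulting order, and put
\[a(y)\coloneqq H\big(\varphi_n(y)\mid X_n,(\varphi_n(y'))_{y'<y}\big).\]
By the chain rule, $\sum_ya(y)\le H(w_n)$. Starting from $V_x$, reveal the lamps of $xK$ in increasing order. When the lamp at $y$ is revealed, all lamps at sites $y'<y$ are known. Therefore $H(w_n\mid V_x)\le\sum_{y\in xK}a(y)$. Each $y$ belongs to $xK$ for exactly $|K|$ values of $x$.
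\end{proof}

Call $i\ge1$ a \emph{switching time} if $d_i=\star$ and $g_i\in\{u,v\}$, and let
\[\mathcal C_n\coloneqq\{X_{i-1}: i\le n\text{ is a switching time}\}.\]
Put $p\coloneqq\frac12\min\{\mu(u),\mu(v)\}$, and take $k$ so large that $\mu_k(u),\mu_k(v)\ge p$. Then $\mu'_k(u),\mu'_k(v)\ge p$. Also, under $\P_k$, the times $i\ge1$ are switching times independently, each with probability at least $p$.

\begin{lem}\label{lem:sigma0}
For $0<\delta<1$ and $n\ge1$ there is a random set $\Sigma^0\subseteq B$, determined by $(w_n,\D)$, such that
\[\E_k|\Sigma^0|\le\frac{|K|\,\Hk(w_n)}{\delta}\qquad\text{and}\qquad\E_k|\mathcal C_n\setminus\Sigma^0|\le\frac{2|K|\,\Hk(w_n)}{p\log(1/\delta)}.\]
\end{lem}
\begin{proof}
Fix a value of $(d_1,\dots,d_n)$. In this proof, $\mathbf P$ and $H$ refer to the conditional law given that value. We average over it at the end.

Let $x\in B$, and let $\omega$ be a value of $V_x$ with positive probability. Choose a most likely value $z$ of $w_n$ given $V_x=\omega$, and put
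\[s=s_x(\omega)\coloneqq\mathbf P(w_n\ne z\mid V_x=\omega).\]
Define $\Sigma^0\coloneqq\{x\in B:s_x(V_x)\ge\delta\}$. Given $V_x=\omega$, every value of $w_n$ has probability at most $1-s$, and every value other than $z$ has probability at most $s$. Hence
\begin{equation}\label{eq:twobounds}
H(w_n\mid V_x=\omega)\ge-\log(1-s)\ge s\qquad\text{and}\qquad H(w_n\mid V_x=\omega)\ge s\log(1/s).
\end{equation}
The first inequality gives
\begin{equation}\label{eq:size}
\mathbf P(x\in\Sigma^0)\le\frac{H(w_n\mid V_x)}{\delta}.
\end{equation}

Now consider the sequences of increments $(g_1,\dots,g_n)$ for which $x\in\mathcal C_n$. In such a sequence, exchange $u$ and $v$ at the first switching time $i$ with $X_{i-1}=x$. This changes neither the trajectory in $B$ nor the set of switching times, so it defines an involution. It multiplies the probability of a sequence by at least $p$. In the product \eqref{eq:lamp}, it changes exactly one factor at each site of $xK$, and no factor at any other site. It therefore preserves $V_x$ and changes $w_n$. Consequently
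\[\mathbf P(x\in\mathcal C_n,\ w_n=z\mid V_x=\omega)\le\frac1p\,\mathbf P(w_n\ne z\mid V_x=\omega)=\frac sp,\]
and so $\mathbf P(x\in\mathcal C_n\mid V_x=\omega)\le s+s/p\le2s/p$. If $s<\delta$, the second inequality in \eqref{eq:twobounds} gives $s\le H(w_n\mid V_x=\omega)/\log(1/\delta)$. Summing over the values $\omega$ with $s_x(\omega)<\delta$, we obtain
\begin{equation}\label{eq:missed}
\mathbf P(x\in\mathcal C_n\setminus\Sigma^0)\le\frac{2H(w_n\mid V_x)}{p\log(1/\delta)}.
\end{equation}
Sum \eqref{eq:size} and \eqref{eq:missed} over $x\in B$, apply Lemma \ref{lem:han}, and average over $(d_1,\dots,d_n)$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:cover}}

\begin{proof}
By \eqref{eq:Hk} and Lemma \ref{lem:UT}(2), there is $C_0$ such that, for all large $k$ and all $n$,
\[\Hk(w_n)\le C_0n\qquad\text{and}\qquad\sum_{j\ge0}\bar\mu_k^{*j}(e)\le C_0.\]
Let $L(x)$ be the number of indices $0\le i<n$ with $X_i=x$. Then
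\[\E_k\sum_xL(x)^2=\sum_{0\le i,j<n}\P_k(X_i=X_j)\le2C_0n.\]
Let $\Sigma^0$ be given by Lemma \ref{lem:sigma0}, and let $J$ be the set of switching times $i\le n$ with $X_{i-1}\notin\Sigma^0$. We have $|J|\le\sum_{x\in\mathcal C_n\setminus\Sigma^0}L(x)$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:J}
\E_k|J|\le\big(2C_0n\,\E_k|\mathcal C_n\setminus\Sigma^0|\big)^{1/2}\le2C_0n\Big(\frac{|K|}{p\log(1/\delta)}\Big)^{1/2}.
\end{equation}

Choose $\ell$ with $(1-p)^\ell<\varepsilon/3$. Next choose a finite set $D\subseteq B$ such that $\sum_{j=1}^\ell\bar\mu^{*j}(B\setminus D)<\varepsilon/3$. The same inequality then holds for $\bar\mu_k$ when $k$ is large. Finally, choose $\delta$ so small that \eqref{eq:J} gives $\ell\,\E_k|J|\le\varepsilon n/3$. Set $\Sigma\coloneqq\Sigma^0D$.

If $\ell\le i\le n$ and $X_i\notin\Sigma$, then at least one of the following happens:
\begin{itemize}
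\item there is no switching time in $(i-\ell,i]$;
\item $X_{j-1}^{-1}X_i\notin D$ for some $j\in(i-\ell,i]$;
\item the interval $(i-\ell,i]$ meets $J$.
\end{itemize}
The first two events each have probability less than $\varepsilon/3$. The third happens for at most $\ell|J|$ values of $i$. Hence $\sum_{i=0}^n\P_k(X_i\notin\Sigma)\le\ell+\varepsilon n$. Since $\E_k|\Sigma|\le|D||K|C_0n/\delta$, we may take $C=\max\{\ell,|D||K|C_0/\delta\}$.
\end{proof}

\section{The entropy of the coarse trajectory in the base group}\label{sec:base}

Write $\bar h\coloneqq h(\bar\mu)$. We show that $w_n$ almost determines the trajectory in $B$, sampled every $t$ steps.

\begin{prop}\label{prop:base}
Assume \eqref{eq:standing}, and assume that $\bar h=0$ or that \eqref{eq:switch} holds. For every $\varepsilon>0$ there is $t\ge1$ such that, for all large $k$,
\[\limsup_{m\to\infty}\frac1{mt}\,\Hk(X_t,X_{2t},\dots,X_{mt}\mid w_{mt})\le\varepsilon.\]
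\end{prop}

We first record a property of the limit walk.

\begin{lem}\label{lem:Q}
Suppose that $\bar h>0$, and let $Q_t\coloneqq\{x\in B:\bar\mu^{*t}(x)\ge e^{-2\bar ht}\}$. Then $|Q_t|\le e^{2\bar ht}$ and, as $t\to\infty$,
\[\P_\mu(X_t\notin Q_t)\to0,\qquad\frac1tH_\mu(X_t^{Q_t})\to0,\qquad\P_\mu(\exists n\ge t^2:X_n\in Q_tQ_t^{-1})\to0.\]
\end{lem}
\begin{proof}
The bound on $|Q_t|$ is clear. Put $\xi_n=-\frac1n\log\bar\mu^{*n}(X_n)$. By Theorem \ref{thm:shannon}, $\xi_n\to\bar h$ almost surely and in $L^1$. Hence $\P_\mu(\xi_t>2\bar h)\to0$ and $\E_\mu[\xi_t\one_{\{\xi_t>2\bar h\}}]\to0$. Together with \eqref{eq:ZS}, this proves the first two limits. For the third, note that $\P_\mu(X_n=x,\ \xi_n\ge\bar h/2)\le e^{-\bar hn/2}$ for every $x\in B$. The probability in question is therefore at most
\[\P_\mu(\exists n\ge t^2:\xi_n<\bar h/2)+e^{4\bar ht}\sum_{n\ge t^2}e^{-\bar hn/2},\]
which tends to $0$.
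\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:base}]
If $\bar h=0$, choose $t$ with $H(\bar\mu^{*t})<\varepsilon t$. The entropy in the statement is at most $m\Hk(X_t)$, and Lemma \ref{lem:conditional} finishes the proof. From now on, assume that $\bar h>0$ and that \eqref{eq:switch} holds.

\smallskip\noindent\textbf{Step 1: choice of parameters.}
Put $\gamma\coloneqq\varepsilon/(2+8\bar h)$, and let $C$ be given by Proposition \ref{prop:cover} with $\gamma$ in place of $\varepsilon$. By Lemma \ref{lem:Q}, we can fix $t$ so large that $Q\coloneqq Q_t$ is non-empty, that
\begin{equation}\label{eq:t}
\log2+\log(1+2Ct^2)<\gamma t,
\end{equation}
and that the three quantities in that lemma are less than $\gamma$. By Lemmas \ref{lem:conditional} and \ref{lem:UT}(2), for all large $k$ we have
\begin{equation}\label{eq:three}
\P_k(X_t\notin Q)<\gamma,\qquad\Hk(X_t^Q)<\gamma t,\qquad\P_k(\exists j\ge t^2:X_j\in QQ^{-1})<\gamma.
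\end{equation}
Fix a large $k$ and any $m\ge1$. Put $n\coloneqq(m+1)t\le2mt$, and let $\Sigma$ be the set given by Proposition \ref{prop:cover} at time $n$.

\smallskip\noindent\textbf{Step 2: the cost of advancing $t$ steps.}
For $0\le i<mt$, put $Z_i\coloneqq X_i^{-1}X_{i+t}$. Let $E_i$ be the event that
\[Z_i\in Q,\qquad X_{i+t}\in\Sigma,\qquad X_i^{-1}X_j\notin QQ^{-1}\ \text{ whenever } i+t^2\le j\le n.\]
By \eqref{eq:three} and Proposition \ref{prop:cover},
\begin{equation}\label{eq:Ei}
\sum_{i<mt}\P_k(E_i^c)\le2\gamma mt+\gamma n+C\le4\gamma mt+C.
\end{equation}
Suppose that $X_i$, $w_n$ and $\D$ are known, so that $\Sigma$ is known too, and reveal $Z_i^Q$ and $\one_{E_i}$. If $Z_i\notin Q$, this determines $X_{i+t}$. Otherwise $X_{i+t}$ lies in $X_iQ$, and on $E_i$ it lies in $\Sigma\cap X_iQ$. With $M_i\coloneqq\one_{E_i}|\Sigma\cap X_iQ|$, we obtain
\begin{equation}\label{eq:onestep}
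\Hk(X_{i+t}\mid X_i,w_n)\le\gamma t+\log2+2\bar ht\,\P_k(E_i^c)+\E_k\log(1+M_i).
\end{equation}

Let $y\in B$. If $i<j<mt$ and $y\in X_iQ\cap X_jQ$, then $X_i^{-1}X_j\in QQ^{-1}$. If $E_i$ holds, this forces $j-i<t^2$. Thus there are at most $t^2$ indices $i$ for which $E_i$ holds and $y\in X_iQ$. Summing over $y\in\Sigma$ gives $\sum_{i<mt}M_i\le t^2|\Sigma|$. By Jensen's inequality,
\[\frac1{mt}\sum_{i<mt}\E_k\log(1+M_i)\le\log\Big(1+\frac{t^2\,\E_k|\Sigma|}{mt}\Big)\le\log(1+2Ct^2).\]
Combining this with \eqref{eq:t}, \eqref{eq:Ei} and \eqref{eq:onestep}, we get
\begin{equation}\label{eq:average}
\frac1{mt}\sum_{i<mt}\Hk(X_{i+t}\mid X_i,w_n)\le(2+8\bar h)\gamma t+\frac{2\bar hC}{m}=\varepsilon t+\frac{2\bar hC}{m}.
\end{equation}

\smallskip\noindent\textbf{Step 3: averaging over the starting time.}
For each $0\le r<t$ we have
\begin{align*}
\sum_{j=0}^{m-1}\Hk(X_{r+(j+1)t}\mid X_{r+jt},w_n)&\ge\Hk(X_{r+t},\dots,X_{r+mt}\mid X_r,w_n)\\
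&\ge\Hk(X_t,\dots,X_{mt}\mid w_{mt}).
\end{align*}
The first inequality is the chain rule. For the second, condition also on the increments $g_i$ with $i\le r$ or $r+mt<i\le n$. Knowing $w_n$ is then equivalent to knowing $g_{r+1}\cdots g_{r+mt}$, and we use that the pairs $(g_i,d_i)$ are independent and identically distributed. Averaging over $r$ and applying \eqref{eq:average} yields
\[\Hk(X_t,\dots,X_{mt}\mid w_{mt})\le\frac1t\sum_{i<mt}\Hk(X_{i+t}\mid X_i,w_n)\le\varepsilon mt+2\bar hC.\qedhere\]
\end{proof}

\section{The lamp configuration and the proof of continuity}\label{sec:proof}

We now state the general criterion. In \cite[Theorem 7.1]{Sil25}, it is assumed that $h(\bar\mu)=0$ and that $H(\mu_k)\to H(\mu)$. The second alternative in condition (3) below is the analogue of a hypothesis of \cite[Theorem 1.6]{FS}.

\begin{thm}\label{thm:criterion}
Let $A$ and $B$ be countable groups. Let $\mu$ and $\{\mu_k\}_{k\ge1}$ be probability measures on $A\wr B$ such that $H(\mu)<\infty$ and $\mu_k\to\mu$ pointwise. Suppose that
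\begin{enumerate}
\item $\bar\mu$ is non-degenerate on $B$ and transient,
\item $\pesc{\bar\mu_k}\to\pesc{\bar\mu}$, and
\item either $h(\bar\mu)=0$, or the support of some convolution power of $\mu$ contains two distinct elements with the same projection to $B$.
\end{enumerate}
Then $\liminf_kh(\mu_k)\ge h(\mu)$. If moreover $H(\mu_k)\to H(\mu)$, then $h(\mu_k)\to h(\mu)$.
\end{thm}

\subsection{Recovering the lamps}

\begin{prop}\label{prop:lamps}
Assume \eqref{eq:standing}. For all $t\ge1$ and $\varepsilon>0$ there is $N\ge1$ such that, for all large $k$ and all multiples $m$ of $N$,
\[\Hk(w_{Nt},w_{2Nt},\dots,w_{mt}\mid w_{mt},X_t,X_{2t},\dots,X_{mt})\le\varepsilon m.\]
\end{prop}
\begin{proof}
For $1\le j\le m$, put $W_j\coloneqq w_{(j-1)t}^{-1}w_{jt}$ and $P_j\coloneqq X_{(j-1)t}$, and let $\psi_j$ be the lamp configuration of $W_j$. We make the following choices, in this order.
\begin{itemize}
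\item A finite non-empty set $S\subseteq A\wr B$ with $H_\mu(W_1^S)<\varepsilon/3$. By Lemma \ref{lem:conditional}, $\Hk(W_j^S)<\varepsilon/3$ for all large $k$ and all $j$.
\item A finite set $R\subseteq B$ that contains the supports of the lamp configurations of all elements of $S$.
\item A number $\theta\in(0,1/2)$ with $\beta(\theta)+\theta\log|S|<\varepsilon/3$.
\item An integer $T$ with $\sum_{n\ge T}\bar\mu_k^{*n}(RR^{-1})<\theta$ for all large $k$.
\item An integer $N>T$ with $\frac TN\log(2|S|)<\varepsilon/3$.
\end{itemize}
Divide $\{1,\dots,m\}$ into consecutive intervals of length $N$. Let $E_j$ be the event that $P_jR\cap P_{j'}R\ne\varnothing$ for some index $j'$ in a later interval than $j$. Define $\widehat W_j=W_j$ on $E_j\cup\{W_j\notin S\}$, and $\widehat W_j=\star$ elsewhere.

If $j$ is not among the last $T$ indices of its interval, then $\P_k(E_j)<\theta$, so Lemma \ref{lem:obscure} gives $\Hk(\widehat W_j)<2\varepsilon/3$. For the other indices, it gives $\Hk(\widehat W_j)<\varepsilon/3+\log(2|S|)$. Therefore
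\[\Hk(\widehat W_1,\dots,\widehat W_m)\le\varepsilon m.\]

It remains to check that $w_{mt}$, the $P_j$ and the $\widehat W_j$ together determine $\varphi_{Nt},\varphi_{2Nt},\dots,\varphi_{mt}$. Fix $x\in B$. As in \eqref{eq:lamp},
\[\varphi_{lNt}(x)=c_1c_2\cdots c_l\qquad(1\le l\le m/N),\]
where $c_l$ is the ordered product of the elements $\psi_j(P_j^{-1}x)$ over the $l$-th interval. The element $\psi_j(P_j^{-1}x)$ is known if $\widehat W_j\ne\star$. It is trivial if $\widehat W_j=\star$ and $x\notin P_jR$. The remaining indices $j$ form a known set. They all lie in one interval, because for each of them $x\in P_jR$ and $E_j$ fails. Thus all the $c_l$ are known, with at most one exception, whose place is known. That one is then determined by $\varphi_{mt}(x)=c_1\cdots c_{m/N}$.
\end{proof}

\subsection{Proofs of the continuity statements}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
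By Lemma \ref{lem:UT}(1), condition \eqref{eq:standing} holds. Replacing all the measures by their $r$-th convolution powers preserves \eqref{eq:standing} and multiplies all asymptotic entropies by $r$. To prove the lower bound, we may thus assume \eqref{eq:standing} together with either $\bar h=0$ or \eqref{eq:switch}.

Let $\varepsilon>0$. Take $t$ from Proposition \ref{prop:base} and then $N$ from Proposition \ref{prop:lamps}. Let $k$ be large and let $m$ be a multiple of $N$. Given $\D$, the products of the increments over successive blocks of length $Nt$ are independent. Hence
\begin{align*}
\frac mN\,\Hk(w_{Nt})&=\Hk(w_{Nt},w_{2Nt},\dots,w_{mt})\\
&\le\Hk(w_{mt})+\Hk(X_t,\dots,X_{mt}\mid w_{mt})+\varepsilon m.
\end{align*}
Divide by $mt$ and let $m\to\infty$. By \eqref{eq:Hk} and Proposition \ref{prop:base},
\[h(\mu_k)\ge\frac{\Hk(w_{Nt})}{Nt}-2\varepsilon.\]
Now let $k\to\infty$. Lemma \ref{lem:conditional} gives
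\[\liminf_{k\to\infty}h(\mu_k)\ge\frac{H(\mu^{*Nt})}{Nt}-2\varepsilon\ge h(\mu)-2\varepsilon.\]
This proves the lower bound. If $H(\mu_k)\to H(\mu)$, the upper bound is Lemma \ref{lem:images}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Conditions (1) and (2) of Theorem \ref{thm:criterion} hold by Theorem \ref{thm:escape}. Choose non-trivial elements $a\in A$ and $b\in B$. By non-degeneracy, $a\in\supp{\mu^{*r}}$ and $b\in\supp{\mu^{*s}}$ for some $r,s\ge1$. The elements $ab$ and $ba$ are distinct, have the same projection, and belong to $\supp{\mu^{*(r+s)}}$. This is condition (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:magnus}]
Put $G=F_d/[N,N]$ and $B=F_d/N$. Magnus \cite{Mag} constructed an embedding of $G$ into $\Z^d\wr B$ under which $\pi$ restricts to the quotient map $G\to B$. The kernel $N/[N,N]$ is non-trivial, because $N$ is a non-trivial free group. Fix $z\ne e$ in this kernel. It is a finitely supported lamp configuration, and conjugating it by $g\in G$ translates its support by $\pi(g)$. Since $B$ is infinite, there is $g\in G$ with $gz\ne zg$. For the same reason the kernel is not finitely generated, so $G$ is not virtually nilpotent.

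Suppose that $B$ has at least cubic growth, and let $\mu$ be non-degenerate on $G$ with finite entropy. The elements $gz$ and $zg$ lie in the support of a common convolution power of $\mu$. Theorems \ref{thm:escape} and \ref{thm:criterion} show that $h$ is continuous at $\mu$.

The converse follows from known results. By \cite[Theorem 1]{FHTV}, a finitely generated group that is not virtually nilpotent carries a symmetric non-degenerate measure $\mu$ of finite entropy with non-trivial Poisson boundary. So $h(\mu)>0$. Let $\mu_k$ be the normalized restrictions of $\mu$ to an exhaustion of $G$ by finite symmetric sets. Then $\mu_k\toH\mu$, and $\mu_k$ is non-degenerate for large $k$. If $B$ does not have at least cubic growth, then $\bar\mu_k$ is recurrent, so the $\mu_k$-random walk returns almost surely to the abelian subgroup $N/[N,N]$. Restriction to this subgroup identifies the bounded $\mu_k$-harmonic functions with the bounded harmonic functions of the first-return walk \cite{Fur}. These are constant by the Choquet--Deny theorem. Hence $h(\mu_k)=0$ for large $k$.

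Finally, $S_{d,m}$ corresponds to $B=S_{d,m-1}$. This group is $\Z^d$ for $m=2$, and has exponential growth for $m\ge3$.
\end{proof}

\section{Discontinuity of asymptotic entropy}\label{sec:disc}

As in \cite{Ers11}, our examples come from recurrent walks that converge to a transient one. The next proposition turns any such sequence into a discontinuity, whatever the entropies of the lamp group and of the base group may be.

\subsection{A criterion for discontinuity}

Let a countable group $\Gamma$ act transitively on a set $\Omega$ with a base point $o$. Consider the permutational wreath product $A\wr_\Omega\Gamma=\bigoplus_\Omega A\rtimes\Gamma$, in which we identify $A$ with the lamps at $o$. A probability measure $\eta$ on $\Gamma$ defines a Markov chain on $\Omega$ that moves from $x$ to $Yx$, where $Y$ has law $\eta$. Let $q(\eta)$ be the probability that this chain, started at $o$, never returns to $o$. When $\Gamma$ acts on itself by left translations, $q(\eta)=\pesc{\eta}$.

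\begin{prop}\label{prop:gap}
Let $\alpha$ be a probability measure of finite entropy on $A$ whose support contains $e$ and at least one other element. Suppose that $\eta_k\toH\eta$ on $\Gamma$, that $q(\eta_k)=0$ for all $k$, and that $q(\eta)>0$. Put $\mu_k=\alpha*\eta_k*\alpha$ and $\mu=\alpha*\eta*\alpha$. Then $\mu_k\toH\mu$ and
\[\limsup_{k\to\infty}h(\mu_k)\le h(\mu)-q(\eta)\big(H(\alpha)-h(\alpha)\big)<h(\mu).\]
\end{prop}
\begin{proof}
The convergence follows from Lemma \ref{lem:images}. Let $\mathcal Y_n=(Y_1,\dots,Y_n)$ be the projections of the increments to $\Gamma$, let $X_i=Y_1\cdots Y_i$, and write
\[H(w_n)=I_n+H(w_n\mid\mathcal Y_n),\]
where $I_n=I(w_n;\mathcal Y_n)$ is the mutual information. By independence,
\[I_{n+m}\le I\big((w_n,w_n^{-1}w_{n+m});\mathcal Y_{n+m}\big)=I_n+I_m.\]
Hence $\iota(\eta)\coloneqq\lim I_n/n=\inf I_n/n$ exists. For fixed $n$, the value of $I_n$ for $\eta_k$ converges to its value for $\eta$, by Lemma \ref{lem:images}. Therefore
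\begin{equation}\label{eq:iota}
\limsup_{k\to\infty}\iota(\eta_k)\le\iota(\eta).
\end{equation}

Given $\mathcal Y_n$, the lamps of $w_n$ are independent. The lamp at $x$ has law $\alpha^{*\ell(x)}$, where
\[\ell(x)=|\{0\le i<n:X_io=x\}|+|\{1\le i\le n:X_io=x\}|.\]
Put $\rho(\ell)\coloneqq H(\alpha^{*\ell})-\ell h(\alpha)$. Since $\sum_x\ell(x)=2n$, we get
\[H(w_n\mid\mathcal Y_n)=2nh(\alpha)+\E\sum_{x\in\Omega}\rho(\ell(x)).\]
The differences $H(\alpha^{*(\ell+1)})-H(\alpha^{*\ell})$ decrease to $h(\alpha)$ \cite[Section 1]{KV}. Thus $\rho$ is non-decreasing, $\rho(0)=0$ and $\rho(\ell)=o(\ell)$. Moreover $\rho(1)>0$. Indeed, $2h(\alpha)\le H(\alpha^{*2})<2H(\alpha)$, because $ea=ae$ for an element $a\ne e$ of the support.

The number of sites with $\ell(x)\ge1$ is $R_n=|\{X_0o,\dots,X_no\}|$. We have $\E R_n/n\to q(\eta)$, by the usual computation for inverted orbits (see \cite{AV}). Namely, $X_io$ is a new point exactly when $Y_{j+1}\cdots Y_io\ne o$ for all $0\le j<i$. Reading the increments backwards, this has the probability that the chain on $\Omega$ does not return to $o$ in its first $i$ steps. It follows that
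\[h(\mu)\ge\iota(\eta)+2h(\alpha)+\rho(1)q(\eta).\]
On the other hand, for each $\varepsilon>0$ there is $C_\varepsilon$ with $\rho(\ell)\le\varepsilon\ell+C_\varepsilon$ for all $\ell$. So $\sum_x\rho(\ell(x))\le2\varepsilon n+C_\varepsilon R_n$. Since $q(\eta_k)=0$, this gives $h(\mu_k)=\iota(\eta_k)+2h(\alpha)$. Now apply \eqref{eq:iota}.
\end{proof}

\subsection{Base groups of small growth}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $\alpha$ be a symmetric measure of finite entropy with full support on $A$. By Proposition \ref{prop:gap} with $\Gamma=\Omega=B$, it suffices to find symmetric measures $\eta_k\toH\eta$ with full support on $B$, such that $\eta$ is transient and each $\eta_k$ is recurrent. The measures $\alpha*\eta_k*\alpha$ and $\alpha*\eta*\alpha$ are then symmetric and non-degenerate.

Choose an exhaustion $U_1\subseteq U_2\subseteq\cdots$ of $B$ by symmetric sets with $2^j\le|U_j|\le2^j+1$, and let $u_j$ be the uniform measure on $U_j$. Put $\eta=\sum_jc_ju_j$, where the weights $c_j$ are proportional to $j^{-3}$. Then
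\[H(\eta)\le\sum_j\kappa(c_j)+\sum_jc_j\log|U_j|<\infty.\]
Distinguishing whether or not one of the first $n$ increments is drawn from the component $u_j$, we get $\eta^{*n}(e)\le(1-c_j)^n+2^{-j}$. With $j=\lceil n^{1/4}\rceil$ these bounds are summable in $n$, so $\eta$ is transient.

Let $\theta_k$ be the normalized restriction of $\eta$ to $U_k$, so that $\theta_k\toH\eta$. We perturb $\theta_k$ to obtain full support. For numbers $0<\varepsilon_i\le4^{-i}/k$, depending on $k$, put
\[\theta_{k,j}=\Big(1-\sum_{i\le j}\varepsilon_i\Big)\theta_k+\sum_{i\le j}\varepsilon_iu_i,\qquad\eta_k=\lim_{j\to\infty}\theta_{k,j}.\]
We choose the $\varepsilon_i$ inductively. Suppose that $\varepsilon_1,\dots,\varepsilon_j$ are fixed. The measure $\theta_{k,j}$ is symmetric and finitely supported, hence recurrent. So there is $N_j$ with $\sum_{n\le N_j}\theta_{k,j}^{*n}(e)\ge j+1$. We require all later $\varepsilon_i$ to be so small that $\|\eta_k-\theta_{k,j}\|_1\le N_j^{-2}$. Then $\sum_{n\le N_j}\eta_k^{*n}(e)\ge j$ for every $j$, and $\eta_k$ is recurrent.

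Finally, $\eta_k\to\eta$ pointwise. The upper bound for the entropy of a mixture gives $H(\eta_k)\le H(\theta_k)+o(1)$. Together with Fatou's lemma, this shows that $\eta_k\toH\eta$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:finite}}

We use the bubble graphs of Amir--Kozma \cite{AK} and Kotowski--Vir\'ag \cite{KoV}. We add a third generator, whose role is to cancel the drift on prescribed levels.

\begin{proof}
\textbf{Step 1: the action.}
Let $1\le r_j<\ell_j$, for $j\ge1$, be integers to be chosen below. Consider the rooted binary tree, with its root at level $1$. To each of the $2^{j-1}$ vertices at level $j$, attach a copy of $\Z/2\ell_j\Z$, called a \emph{bubble}. Its \emph{bottom} is $0$ and its \emph{top} is $\ell_j$. Let $\Omega$ be the disjoint union of the bubbles, and let $o$ be the bottom of the root bubble.

The free group $\Gamma$ on $a,b,c$ acts transitively on $\Omega$ as follows. On a bubble of level $j$, set $ax=x+1$ and $cx=x-r_j$. The generator $b$ cyclically permutes the top of each bubble and the bottoms of its two children, and fixes all other points. For $s\in[0,1]$, define a probability measure on $\Gamma$ by
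\[\eta_s(e)=\eta_s(b^{\pm1})=\eta_s(a^{-1})=\frac1{10},\qquad\eta_s(a)=\frac15,\qquad\eta_s(c^{\pm1})=\frac15\pm\frac s{20}.\]

\smallskip\noindent\textbf{Step 2: crossing a bubble.}
For $r\ge1$, consider the random walk on $\Z$ obtained from $\eta_s$ by letting $a,b,c$ act as the translations by $1,0,-r$. Its drift is $(1-sr)/10$. For $\ell>r$, let $\chi(r,\ell,s)$ be the probability that this walk, started at $0$ and reduced modulo $2\ell$, visits $\ell$ before it is again at $0$. By translation invariance, this is also the probability of the crossing from $\ell$ to $0$.

For $s=1/r$, the walk on $\Z$ is centered with bounded steps, hence recurrent. Therefore
\begin{equation}\label{eq:small}
\lim_{\ell\to\infty}\chi(r,\ell,1/r)=0.
\end{equation}
For $s=0$, the drift is positive. With some probability $p_r>0$, the walk is positive at all positive times and tends to $+\infty$. With at least this probability, it enters $[\ell-r,\ell-1]$ without leaving $[1,\ell-1]$ after time $0$. From there, at most $r$ steps equal to $+1$ bring it to $\ell$. By the strong Markov property,
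\begin{equation}\label{eq:large}
\chi(r,\ell,0)\ge\lambda_r\coloneqq5^{-r}p_r\qquad\text{for all }\ell>r.
\end{equation}

\smallskip\noindent\textbf{Step 3: an electrical network.}
Observe the chain on $\Omega$ defined by $\eta_s$ only when it is at the top or the bottom of a bubble. This induced chain crosses a bubble of level $j$, in either direction, with probability $\chi_j(s)\coloneqq\chi(r_j,\ell_j,s)$. It moves along each edge of a triangle permuted by $b$, in either direction, with probability $1/10$. Otherwise it stays where it is. Its transition matrix is thus symmetric, although $\eta_s$ is not. So it is the random walk on a network with these conductances, and it is recurrent exactly when the chain on $\Omega$ is.

The $2^{j-1}$ edges that correspond to the bubbles of level $j$ form a cutset separating $o$ from infinity, and these cutsets are disjoint. The unit flow from $o$ that splits evenly at each triangle has energy $\sum_j1/(2^{j-1}\chi_j(s))+O(1)$. The Nash-Williams criterion and the finite-energy flow criterion \cite[Chapter 2]{LP16} give
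\begin{equation}\label{eq:network}
q(\eta_s)>0\iff\sum_{j\ge1}\frac1{2^j\chi_j(s)}<\infty.
\end{equation}

\smallskip\noindent\textbf{Step 4: choice of the parameters.}
Choose $(r_j)$ so that every positive integer occurs infinitely often, and so that $\lambda_{r_j}\ge2^{-j/2}\lambda_1$ for all $j$. This is possible because the value $1$ is always allowed, and any given value is allowed for all large $j$. Then use \eqref{eq:small} to choose $\ell_j>r_j$ with $\chi_j(1/r_j)\le2^{-j}$.

By \eqref{eq:large}, the series in \eqref{eq:network} converges for $s=0$. For $s=1/k$, infinitely many of its terms are at least $1$. Thus $q(\eta_0)>0$, while $q(\eta_{1/k})=0$ for every $k\ge1$.

Let $G=\Z/2\Z\wr_\Omega\Gamma$, and let $\alpha$ be the uniform measure on $\Z/2\Z$. The measures $\mu_k=\alpha*\eta_{1/k}*\alpha$ and $\mu=\alpha*\eta_0*\alpha$ all have the same finite symmetric support. It contains $a$, $b$, $c$ and the lamp at $o$, so it generates $G$. By Proposition \ref{prop:gap}, $\mu_k\to\mu$ and
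\[\limsup_{k\to\infty}h(\mu_k)\le h(\mu)-q(\eta_0)\log2<h(\mu).\qedhere\]
\end{proof}

\end{document}
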